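# The Strict Stratification of Rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every massless planar two-loop integrand in four dimensions with box or triangle power-counting is a sum of Feynman integrands with at most one elliptic cut each. The decomposition is algebraic, preserves dual-conformal invariance, and extends to arbitrary masses on the outer propagators. For generic kinematics we prove that the resulting masters integrate to pure functions that are either polylogarithmic or involve a single elliptic curve. The construction uses auxiliary dual points, and we show that no choice of numerators with triangle power-counting can replace them.

## 1 Introduction and Overview

Elliptic curves enter massless planar amplitudes at two loops through the double-box, whose seven-propagator cut (its *heptacut*) generically has genus one [4,5]. Larger graphs contain several double-boxes. The pentabox

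$$
\frac{(\ell_1|N)}{(\ell_1|a_1)(\ell_1|a_2)(\ell_1|a_3)(\ell_1|a_4)\,(\ell_1|\ell_2)\,(\ell_2|b_1)(\ell_2|b_2)(\ell_2|b_3)},\qquad (a|b)=(x_a-x_b)^2,\tag{1.1}
$$

has four elliptic heptacuts, and the double-pentagon has sixteen. One would like masters of definite rigidity [6], each either polylogarithmic or attached to one curve.

Bourjaily and Kalyanapuram [1] approached this by passing to triangle power-counting [7] and diagonalizing against both cycles of every curve. They argued that dual-conformal numerators are too few for the purpose. Bourjaily has since built a complete prescriptive basis with triangle power-counting [2] and expanded amplitudes in it [3]. Diagonalization sets chosen periods to zero, but it does not remove the cuts. We will see that every such basis contains a pentabox with non-constant periods on four different curves.

In this work we remove the cuts themselves. Four dual points determine two auxiliary points $Y,Z$ for which

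$$
[1,2,3,4]=[1,2,3,Y]+[1,2,Y,4]+[1,Z,3,4]+[Z,2,3,4]+[1,Y,3,Z]+[Y,2,Z,4],\tag{1.2}
$$

where each bracket is a normalized product of four propagators. Inserted into (1.1), the first four terms carry one elliptic curve each, and the last two carry none. The first four are pentaboxes with two adjacent massless corners, the configuration that [1] singled out as an exception to its obstruction.

Let $\mathfrak B(A,B)$ be the space of planar two-loop integrands with outer propagators $A$ on the left, $B$ on the right, and a massless propagator between the loops. It is defined in section 2.1. Triangle power-counting means that both $A$ and $B$ contain the point at infinity $X$.

**Theorem 1.** *Suppose that any four, and any five, propagators on the same side have non-zero Gram determinant. Then every element of $\mathfrak B(A,B)$ is a sum of double-box, pentabox and double-pentagon integrands with at most one elliptic heptacut each. Any such heptacut is one of those of $\mathfrak B(A,B)$. The new propagators and the coefficients are algebraic, conformally covariant functions of $A$ and $B$. If the original propagators are massless, so are the new ones.*

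The hypothesis holds for generic momenta, whether or not the external legs are massless. To discuss integrals we take kinematics generic subject to one of the following:

1. massless propagators and $A\cap B=\emptyset$;
2. massless propagators and $A\cap B=\{X\}$, which is the case worked out in [1];
3. massive outer propagators and $A\cap B=\emptyset$.

**Theorem 2.** *In each of these settings, $\mathfrak B(A,B)$ lies in the span of masters with at most one elliptic heptacut. A master with none integrates to a pure polylogarithm of weight four. A master with elliptic heptacut $E$ integrates to*

$$
c\int_1^\infty H\,\kappa+(\text{a pure polylogarithm of weight four}).\tag{1.3}
$$

*Here $c$ is a constant, $H$ is a pure polylogarithm of weight three, and $\kappa$ is a normalized differential of the first or third kind on the Jacobian of $E$. Before this normalization the kernel is algebraic, and each of its Picard–Fuchs operators maps the integral to polylogarithms.*

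Several of our tools have a history. Partial fractions with auxiliary propagators go back to 't Hooft and Veltman [8] and were developed by Tarasov [9]. One-loop integrals have long been computed by subdividing simplices [10,11]. The double-box was written as an integral of a hexagon in [12], and its symbol was found in [13].

The closest result on integrals is that of Spiering, Wilhelm and Zhang [14]. They wrote the massless conformal pentabox and double-pentagon as sums of one-fold integrals of hexagons, with one curve in each summand. Our formulas (3.6) and (3.8) are versions of theirs, rederived in the form we need. What is new here is the separation of the curves into individual four-dimensional Feynman integrands, the proof that the remaining terms are pure polylogarithms, and the obstruction of section 3.5.

### 1.1 Organization and Outline

Section 2 reviews integrands, heptacuts and purity. We prove Theorem 1 in sections 3.1–3.2 and Theorem 2 in sections 3.3–3.4. Section 3.5 explains why numerators alone do not suffice, and section 4 lists what remains open. Convergence is treated in appendix A and differential equations in appendix B.

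## 2 Review of Integrands, Cuts and Purity at Two Loops

### 2.1 Integrand Spaces in the Embedding Formalism

We work in embedding space $V=\mathbb C^6$ [15] and write $q(W)=\tfrac12(W|W)$. A dual point $x$ is a null vector with $(x|X)=1$. The inverse propagator $(\ell-x)^2+m^2$ is $(\ell|a)$ with $a=x+m^2X$. For a set $I$ of vectors, $G_I$ is its Gram determinant and $\pi_I$ is the orthogonal projection onto its span.

The space $\mathfrak B(A,B)$ consists of the integrands

$$
\frac{n(\ell_1,\ell_2)}{\prod_{a\in A}(\ell_1|a)\;(\ell_1|\ell_2)\;\prod_{b\in B}(\ell_2|b)},\tag{2.1}
$$

where $n$ is a polynomial of bidegree $(|A|-3,|B|-3)$. The 120-dimensional pentabox space of [1] has $A=\{a_1,\dots,a_4,X\}$ and $B=\{b_1,b_2,b_3,X\}$.

As is well known, the integrands with three or four outer propagators on each side span this space. Indeed, five vectors of $A$ have a non-null normal $e$, so the condition $(\ell_1|\ell_1)=0$ expresses $(\ell_1|e)^2$ through their inverse propagators. Every numerator of degree at least two is therefore a sum of contact terms.

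### 2.2 The Source of Ellipticity

The heptacut of two independent triples $I,J$ is the locus where $(\ell_1|\ell_2)$ and their six inverse propagators vanish. It depends only on the spans of the triples. We call $I$ *degenerate* if $G_I=0$. For null vectors $G_{\{a,b,c\}}=2(a|b)(b|c)(c|a)$, so a massless triple is degenerate exactly when it contains a light-like pair.

The three cuts $I$ confine $\ell_1$ to the null conic in $\mathbb P(I^\perp)$. If $I$ is degenerate, this conic is a union of lines. The last cut condition is linear along each line, so every component of the heptacut is rational. Hence **an elliptic heptacut needs a non-degenerate triple on both sides.**

For generic $I,J$, choose orthonormal coordinates on $I^\perp$ and $J^\perp$ in which $(\ell_1|\ell_2)=\sum_kc_k\xi_k\xi'_k$. The $c_k^2$ are the eigenvalues of $\pi_I\pi_J$ on the span of $I$. Solving for $\ell_2$ identifies the heptacut with the intersection of the quadrics $\sum\xi_k^2=0$ and $w^2=\sum c_k^2\xi_k^2$. Its Jacobian is given by the determinant of their pencil:

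$$
y^2=G_IG_J\prod_{k=1}^3(t-c_k^2)=\det\begin{pmatrix}t\,(I|I)&(I|J)\\ (J|I)&(J|J)\end{pmatrix}.\tag{2.2}
$$

### 2.3 Pure Functions and Finite Parts

Let $K$ be the field of algebraic functions on an irreducible family of kinematics $u$. A *$d\log$ form* is a constant linear combination of forms $d\log\varphi$ with $\varphi\in K$. Constants are pure of weight zero. A function $f$ is a *pure polylogarithm of weight $w$* if $df=\sum_if_i\theta_i$, where the $\theta_i$ are $d\log$ forms and the $f_i$ are pure of weight $w-1$. These are the canonical differential equations of [16]. The $K$-span $\mathcal P$ of all pure polylogarithms is closed under differentiation.

Suppose that $f$ is pure in $(\epsilon,u)$. Integrating its equations term by term at generic $u$ expands $f$ in non-negative powers of $\epsilon^{1/n}$ and $\log\epsilon$, with coefficients in $\mathcal P$. We call the constant term the *finite part*. It is again pure, since it obeys the same equations with each $\varphi$ replaced by its leading coefficient.

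Below, $\int_1^\infty$ means the finite part with respect to cutoffs at both ends. The path runs near the real axis and avoids the singularities of individual terms. Neither convention affects a convergent sum of terms.

## 3 Strict Stratification of Master Integrands

### 3.1 Separating the Curves for Massless Propagators

Let $S$ be the span of $a_1,\dots,a_4$, and fix a volume form on it. For $k_i\in S$ define

$$
[k_1,k_2,k_3,k_4]=\frac{\det(k_1,k_2,k_3,k_4)}{(\ell|k_1)(\ell|k_2)(\ell|k_3)(\ell|k_4)},
$$

and abbreviate $a_i$ to $i$. For any non-zero $Y\in S$, Cramer's rule gives

$$
[1,2,3,4]=[Y,2,3,4]+[1,Y,3,4]+[1,2,Y,4]+[1,2,3,Y].\tag{3.1}
$$

Since $S$ is non-degenerate, we may identify it with $\mathbb C^2\otimes\mathbb C^2$, with $(\lambda\tilde\lambda|\mu\tilde\mu)=\det(\lambda,\mu)\det(\tilde\lambda,\tilde\mu)$. Null vectors factorize, so $a_i=\lambda_i\tilde\lambda_i$. We set

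$$
Y=\lambda_1\tilde\lambda_2,\qquad Z=\lambda_3\tilde\lambda_4.
$$

Both are null. The point $Y$ is light-like from $a_1,a_2$, and $Z$ is light-like from $a_3,a_4$. In momentum-twistor space, let $Q^\pm$ be the two lines meeting all four $a_i$. Then $Y$ joins $a_1\cap Q^+$ to $a_2\cap Q^-$, and $Z$ joins $a_3\cap Q^+$ to $a_4\cap Q^-$.

Now insert $Z$ into the first two terms of (3.1):

$$
\begin{aligned}
[Y,2,3,4]&=[Z,2,3,4]+[Y,Z,3,4]+[Y,2,Z,4]+[Y,2,3,Z],\\
[1,Y,3,4]&=[Z,Y,3,4]+[1,Z,3,4]+[1,Y,Z,4]+[1,Y,3,Z].
\end{aligned}
$$

The terms $[Y,Z,3,4]$ and $[Z,Y,3,4]$ cancel. The bracket $[Y,2,3,Z]$ vanishes because its four vectors are orthogonal to $\lambda_3\tilde\lambda_2$. Likewise $[1,Y,Z,4]$ vanishes because its vectors are orthogonal to $\lambda_1\tilde\lambda_4$. This proves (1.2).

In every term of (1.2), each triple containing $Y$ or $Z$ contains a light-like pair. The first four terms therefore have at most one non-degenerate triple each, namely $123$, $124$, $134$ and $234$. The last two have none.

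Applying (1.2) to each side with four propagators proves Theorem 1 in the massless case. The numerator is never touched. The general pentabox becomes four single-curve integrands and two with no curve. The general double-pentagon becomes sixteen single-curve integrands and twenty with no curve.

### 3.2 Separating the Curves for Massive Propagators

Let the $a_i$ now have arbitrary masses. Suppose that two triples are non-degenerate, and label them $123$ and $124$. Put $k=a_3+s\,a_4$. Then $G_{\{a_1,a_2,k\}}$ is quadratic in $s$, with non-zero constant and leading coefficients, so it has a root $s\neq0$. For this root, (3.1) reads

$$
[1,2,3,4]=[1,2,k,4]+[1,2,3,k].\tag{3.2}
$$

In each term, one non-degenerate triple has been replaced by the degenerate triple $12k$. The other three triples keep their spans. After three rounds we have at most eight terms, each with at most one non-degenerate triple. This completes the proof of Theorem 1. ∎

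We call the integrands produced by (1.2) or (3.2) *pieces*.

### 3.3 Integrals over Hexagons

Take $|A|,|B|\in\{3,4\}$, and put $W=\sum\alpha_ia_i$ and $W'=\sum\beta_jb_j$. With measure $d^4\ell/\pi^2$ for each loop, the integral of (2.1) is

$$
\mathcal I=2\int_1^\infty\! dt\,\langle\mathcal N\rangle,\qquad
\langle f\rangle=\int_{\alpha,\beta\geq0}\!d\alpha\,d\beta\,f\,e^{-q_t},\qquad
q_t=t\,q(W)+(W|W')+q(W').\tag{3.3}
$$

We need three cases:

- For a double-box, $\mathcal N=1$.
- For a pentabox with numerator $(\ell_1|N)$ and $N\perp A$, $\mathcal N=(N|W')$.
- For a double-pentagon whose numerator $n$ vanishes for $\ell_1\in\operatorname{span}A$, $\mathcal N=n(W',W+W')-\operatorname{tr}n$.

Appendix A derives (3.3). It also gives open sets of kinematics where, for $A\cap B=\emptyset$, the pieces converge and their integrals add up to the original one. Elsewhere they are defined by analytic continuation.

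A *face* $F$ consists of $k$ vectors of $A$ and $m$ vectors of $B$. Let $Z_F(t)$ be the integral $\langle1\rangle$ formed from $F$ alone, and let $\delta_F(t)$ be the determinant of the Hessian of $q_t$ on $F$. Expanding this determinant gives

$$
\delta_F=t^{\max(k-m,0)}\,y_F^2,\qquad \deg_t y_F^2\leq\min(k,m).\tag{3.4}
$$

For faces with at most six vectors, $y_F^2$ is cubic only when $F$ consists of two non-degenerate triples. In that case it is (2.2). For a face with six vectors, the *hexagon* is $H_F=\sqrt{\delta_F}\,Z_F$.

**Lemma.** *Let $F$ have six vectors, with $Z_F$ convergent and $\delta_F\not\equiv0$. Let $\eta=\rho\,dt/y_F$ with $\rho\in K(t)$.*

*(a) $H_F$ is a pure polylogarithm of weight three in $(t,u)$.*

*(b) Suppose that $y_F^2$ is not a cubic with distinct roots. Then $\int_1^\infty H_F\eta\in\mathcal P$. If $\eta$ has only simple poles, with constant residues, this integral is pure of weight four.*

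*(c) Suppose that $y_F^2$ is a cubic with distinct roots. Let $D$ be a differential operator in $u$, with coefficients in $K$, such that $D\eta$ is exact on the curve. Then $D\int_1^\infty H_F\eta\in\mathcal P$.*

The proof is in appendix B. The kernels that occur will be $dt/y_F$ and

$$
\eta_{F,r}=\frac{y_F(r)\,dt}{(t-r)\,y_F(t)}.\tag{3.5}
$$

They are of three kinds.

**Rational faces,** with $\deg y_F^2\leq2$. Here $\eta_{F,r}$ has only simple poles, with residues $\pm1$. This remains true when $y_F^2$ is a constant or a square. By the Lemma, $\int_1^\infty H_F\eta_{F,r}$ is pure.

**Nodal faces,** where two non-degenerate triples share $X$. Subtracting the two rows and the two columns of $X$ in (2.2) gives $y_F^2\propto(t-1)^2(t-t_1)$. The value at $t=0$ gives $t_1=(p\cdot p')^2/(p^2p'^2)\neq1$, where $p$ and $p'$ join the two finite points on each side. Thus $dt/y_F$ has unit residues after an algebraic rescaling. Moreover

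$$
\eta_{F,r}-\frac{y_F(r)}{1-r}\frac{dt}{y_F}=\frac{\sqrt{r-t_1}\,dt}{(t-r)\sqrt{t-t_1}}\qquad(r\neq1)
$$

has unit residues, while $\eta_{F,1}=0$. These adjusted kernels give pure polylogarithms.

**Elliptic faces.** We use the standard pure kernels [17]

$$
\kappa_F=\frac{dt/y_F}{\oint_a dt/y_F},\qquad \kappa_{F,r}=\eta_{F,r}-\kappa_F\oint_a\eta_{F,r}.
$$

Their residues and $a$-periods are constant. These are the normalized differentials of Theorem 2.

In the last two cases we subtract a multiple of $dt/y_F$ from $\eta_{F,r}$. For the integrand, this means subtracting a multiple of the double-box on $F$. That is a contact term, so it introduces no new heptacut.

### 3.4 Pure Masters of Definite Rigidity

#### 3.4.1 Double-Boxes

By (3.3), $\mathcal I=2\int_1^\infty H_F\,dt/y_F$. The face is elliptic or nodal, and the normalizations above give Theorem 2.

#### 3.4.2 Pentaboxes

Take $|A|=4$ and $|B|=3$. Modulo contact terms, the numerator is $(\ell_1|N)$ with $N\in A^\perp$. For generic spans, the operator $\pi_{A^\perp}(1-\pi_B)$ on the plane $A^\perp$ has two distinct non-zero eigenvalues. This persists when $X$ is shared. The eigenvalues are then $1$ and $\cos^2\vartheta$, where $\vartheta$ is the angle between the line $b_1b_2$ and the plane $a_1a_2a_3$. We take the two eigenvectors as numerators.

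Let $N$ have eigenvalue $r$, and put $p=\pi_BN$. Then $\pi_Ap=p-(1-r)N$, and hence $\pi_B\pi_Ap=rp$. It follows that the vector field

$$
U=\frac{(-\pi_Ap,\;t\,p)}{t-r}
$$

on the space of pairs $(W,W')$ satisfies $U\cdot\partial q_t=(N|W')$. Integration by parts gives $\langle\mathcal N\rangle=\sum_iU_iZ_{F_i}$, where $F_i$ omits the $i$th of the seven vectors.

The non-zero vector $v=(-\pi_Ap,\,rp)$ lies in the kernel of the Hessian of $q_r$, and this kernel is one-dimensional. For $r\neq1$, the map $(W,W')\mapsto\pi_{A^\perp}W'$ embeds it in the eigenspace spanned by $N$. For $r=1$, it is the space of relations among seven vectors spanning $V$.

The adjugate of the Hessian is therefore $\gamma^2vv^T$ with $\gamma\neq0$, which says that $\delta_{F_i}(r)=\gamma^2v_i^2$. For $i\in B$, the extra factor of $t$ in $U_i$ cancels against the one in $\sqrt{\delta_{F_i}}=t\,y_{F_i}$. We obtain

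$$
\gamma\,\mathcal I=2\sum_{i=1}^7\pm\int_1^\infty H_{F_i}\,\eta_{F_i,r},\tag{3.6}
$$

where terms with $v_i=0$ are absent.

The choice of $N$ depends only on the spans, so (3.6) holds for every piece. A piece has at most one non-degenerate triple on the left. At most one of its faces is therefore elliptic, and all the others are rational. Subtracting the contact term of the elliptic face gives (1.3).

When $X$ is shared we do not split the pentabox, because it already has a single elliptic face. Three other faces are nodal, and we subtract their contact terms too.

#### 3.4.3 Double-Pentagons

Take $|A|=|B|=4$, and put $C_{ij}=(a_i|b_j)$. Let $Q^\pm$ and $P^\pm$ be the null directions of $A^\perp$ and $B^\perp$. Modulo contact terms, a numerator is determined by its four values $n(Q^\sigma,P^{\sigma'})$. Consider

$$
(\ell_1|\ell_2),\quad \varepsilon(\ell_1,\ell_2,a_1,\dots,a_4),\quad \varepsilon(\ell_1,\ell_2,b_1,\dots,b_4),\quad
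\Gamma=\det\begin{pmatrix}(\ell_1|\ell_2)&(\ell_1|b_j)\\ (a_i|\ell_2)&C_{ij}\end{pmatrix}.\tag{3.7}
$$

Up to non-zero factors, their values are $(Q^\sigma|P^{\sigma'})$ times $1$, $\sigma$, $\sigma'$ and $\sigma\sigma'$. Generically $(Q^\sigma|P^{\sigma'})\neq0$, so they form a basis.

The first gives a product of one-loop boxes. It has no heptacut and is pure once normalized, so we leave it whole. The second and third are parity-odd. Their pieces integrate to zero, because $\mathcal N$ vanishes identically (for the third, exchange the two sides).

For $\Gamma$ we have $\operatorname{tr}\Gamma=2\det C$, and so

$$
\frac{\mathcal N}{\det C}=(W|W')-R-2,\qquad R=\sum_{i,j}(W'|b_j)\,C^{-1}_{ji}\,(a_i|W).
$$

Write $Z_8=\langle1\rangle$, and let a dot denote $\partial_t$. Integration by parts gives $\langle\alpha\cdot\partial_\alpha q_t\rangle=\langle\beta\cdot\partial_\beta q_t\rangle=4Z_8$. Hence $\langle(W|W')\rangle=4Z_8+2t\dot Z_8$. Direct expansion gives

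$$
\sum_{i,j}C^{-1}_{ji}\,\partial_{\alpha_i}q_t\,\partial_{\beta_j}q_t=tR+\alpha\cdot\partial_\alpha q_t+\beta\cdot\partial_\beta q_t-(W|W').
$$

Let $F_{ij}$ omit $a_i$ and $b_j$. Integrating $\sum C^{-1}_{ji}\partial_{\alpha_i}\partial_{\beta_j}e^{-q_t}$ now yields $\sum C^{-1}_{ji}Z_{F_{ij}}=t\langle R\rangle-2t\dot Z_8$. Therefore

$$
\frac{\langle\mathcal N\rangle}{\det C}=2\,\partial_t\big[(t-1)Z_8\big]-\frac1t\sum_{i,j}C^{-1}_{ji}Z_{F_{ij}}.
$$

The total derivative integrates to zero. In the massless case this is because $Z_8$ is decreasing and integrable on $(1,\infty)$. In the massive case, $Z_8$ is bounded and $O(t^{-2})$.

By (2.2), $-y_{F_{ij}}^2(0)$ is the square of the cofactor $C^{-1}_{ji}\det C$. Thus

$$
\sqrt{-1}\;\mathcal I_\Gamma=2\sum_{i,j=1}^4\pm\int_1^\infty H_{F_{ij}}\,\eta_{F_{ij},0}.\tag{3.8}
$$

Up to a factor, $\Gamma$ depends only on the two spans, so (3.8) holds for every piece. At most one of the sixteen faces of a piece is not rational. Subtracting its contact term gives the form required by Theorem 2.

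One prescription is needed when $X$ is shared, since individual hexagons of a piece can then diverge. We move the right-hand copy of $X$ to a nearby point $X'$, and define the integral of each piece as the finite part as $X'\to X$. The terms from rational faces have pure finite parts by section 2.3. The remaining term converges to an elliptic or nodal term by appendix A. All sixteen terms of the unsplit integral converge, so the pieces still add up to it.

The last assertion of Theorem 2 is part (c) of the Lemma, and the proof is complete. ∎

### 3.5 Indefinite Rigidity for Fixed Propagators

Take the denominator of (1.1), with generic massless dual points, and any polynomial numerator. Its eight-propagator cut has two solutions with $\ell_1=Q^+$. Call the residues there $\rho_\pm$, oriented so that the scalar pentabox has $\rho_+=-\rho_-\neq0$.

These two points lie on all four elliptic heptacuts. If either residue is non-zero, the integrand therefore vanishes on none of the four curves. In fact even its periods detect them.

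**Proposition.** *Suppose that the numerator has triangle power-counting with arbitrary coefficient functions, or arbitrary power-counting with algebraic coefficients. If $\rho_+\neq\rho_-$, then on each of the four curves the integrand has a period that is not an algebraic function of the kinematics.*

*Proof.* Let $\eta$ be the residue form on the heptacut $E$ that omits $a_4$. Let $z$ be the flat coordinate on $E$, with periods $1,\tau$. Choose its origin so that exchanging the two solutions for $\ell_2$ is $z\mapsto-z$. Integrating $z\eta$ around a fundamental parallelogram gives

$$
\sum_p\operatorname{Res}_p(z\eta)=\frac1{2\pi i}\Big(\oint_b\eta-\tau\oint_a\eta\Big).\tag{3.9}
$$

Move $a_4$ along an algebraic curve in the light cone of $Q^-$ on which $Q^+$ varies, and hold the other dual points fixed. Then $E$, $\tau$ and all poles of $\eta$ stay fixed, except for the two poles $\pm z_0$ above $Q^+$.

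Suppose that all periods of $\eta$, including its residues, are algebraic. Then the fixed poles contribute algebraic functions to (3.9). For triangle power-counting this holds because these poles are simple. For algebraic coefficients it holds because all Laurent coefficients of $\eta$ are algebraic.

It follows that $(\rho_+-\rho_-)z_0$ is algebraic, and hence so is $z_0$. But $z_0$ is an elliptic integral of the first kind with moving endpoint, which has infinitely many branches. ∎

Any basis spanning the scalar pentabox has an element with $\rho_+\neq\rho_-$. In particular, a master dual to one of the two points, with vanishing $a$- and $b$-periods as prescribed in [1], has a transcendental residue at infinite loop momentum. It fails the test of purity proposed in [1], that all compact periods be constant.

The step of [1] that does not hold is the inference that a form with vanishing $a$- and $b$-periods is exact. On a punctured curve its residues must vanish too. The use of the bases of [1–3] for matching amplitudes on chosen contours is unaffected.

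## 4 Open Problems and Future Directions

The masters constructed here give a strict form of the stratification sought in [1]. They do so with box power-counting, and also with masses on the outer propagators. The cost is a set of spurious poles, which cancel in the sum as the poles at infinity of a non-conformal basis do. Three problems remain.

First, Theorem 1 covers massless external legs, but Theorem 2 concerns generic kinematics. It would be useful to combine (1.2) with the treatment of infrared divergences in [2].

Second, we have used "polylogarithm" in the sense of canonical differential equations. Such functions need not reduce to Goncharov's polylogarithms [18], and we have not shown that ours do. Nor have we expressed (1.3) through elliptic multiple polylogarithms, which [14] leaves open even for the general double-box.

Third, the identities (1.2) and (3.2) apply to any chain of four propagators, in any graph and at any loop order. With a massive central propagator, or beyond the planar limit, smaller sub-topologies carry further curves and K3 surfaces [19,20]. Our identities do not separate those.

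## Appendix A: Details of the Parametric Representation

### A.1 Derivation

For real massive vectors, radial integration gives

$$
\int\frac{d^4\ell}{\pi^2}\frac1{(\ell|W)^4}=\frac1{6\,q(W)^2},\qquad
\int\frac{d^4\ell_1}{\pi^2}\frac{1}{(\ell_1|W)^3(\ell_1|\ell_2)}=\frac1{2\,q(W)(W|\ell_2)}.
$$

With one Feynman parameter $s$, these imply

$$
\int\frac{d^4\ell_1d^4\ell_2}{\pi^4}\frac{4}{(\ell_1|W)^3(\ell_1|\ell_2)(\ell_2|W')^3}=\int_0^\infty\frac{s^2\,ds}{q(W)\,q(W+sW')^2}.
$$

Rescale $(W,W')\to(\mu W,\mu'W')$ and integrate against $\mu^2d\mu\,\mu'^2d\mu'$. Applied to the loop integral of $e^{-(\ell_1|W)-(\ell_2|W')}/(\ell_1|\ell_2)$, this operation gives the left side. Applied to $2\int_1^\infty e^{-q_t}dt$, it gives the right side.

The two functions may therefore be exchanged under the Schwinger integrals over $\alpha,\beta$. Numerator factors $(\ell_1|N)$ and $(\ell_2|M)$ act as $-N\cdot\partial_W$ and $-M\cdot\partial_{W'}$. This gives (3.3).

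### A.2 Domains

**Massless propagators.** Place the dual points in a Minkowski two-plane, where $(x|x')=(\xi-\xi')(\tilde\xi-\tilde\xi')$. Let both coordinates increase along the list $a_1,a_2,\dots,b_1,b_2,\dots$. If $X$ is present, it sits at the ends of this list.

Then $Y=(\xi_1,\tilde\xi_2)$ and $Z=(\xi_3,\tilde\xi_4)$, and similarly on the right. Every inner product that does not vanish identically is positive. The spans have signature $(2,2)$, so reality and positivity persist for all nearby points in four-dimensional Minkowski space.

Each piece is the integral of one and the same function of $(W,W')$ over a product of oriented cones. The vectors on each side lie in an open half-space, so (3.1) holds almost everywhere for the signed indicator functions of these cones. Hence (1.2) holds after integration.

**Massive propagators.** Take real Euclidean points $x_i$ and squared masses $m^2+O(1)$, with $m$ large. To leading order, the Gram determinant of a triple is proportional to the squared area of its triangle. So (3.2) cuts the tetrahedron $x_1x_2x_3x_4$ by complex planes with null normals.

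Let $n_i$ be the real face normals, and let $n_{ij}$ be the chosen null normal in the span of $n_i,n_j$. Separate faces $1,2$ first, then $3,4$, and then the remaining pair $i,j$. Each piece has normals $n_i,n_{ij},n_{12},n_{34}$.

Any three of these are independent. Indeed, the projective lines $n_kn_l$ meet only at real points, which are not null, and no three points of a conic are collinear. All new vertices therefore stay bounded as $m\to\infty$.

For large $m$, every inverse propagator on real loop momenta, and every inner product, then has positive real part. All integrals converge, (3.2) can be integrated directly, and (3.3) holds by analytic continuation.

### A.3 Convergence for Massless Propagators

Let $f$ be a polynomial with positive coefficients. The integral $\int_{\mathbb R_+^n}e^{-f}\prod x_i^{\nu_i-1}dx_i$ converges if $\nu$ is a strictly positive combination of exponents of $f$ that span $\mathbb R^n$. Indeed, $x^{\nu'}$ is then bounded by a constant times a power of $f$ for every $\nu'$ near $\nu$.

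The $t$-integral in (3.3) produces $e^{-q_1}/q(W)$. Since $G_A\neq0$, some permutation $\sigma$ has all $(a_i|a_{\sigma(i)})>0$. This gives $q(W)\geq\text{const}\cdot\prod\alpha_i^{2/|A|}$. We may thus take $\nu_i=1-2/|A|$ on the left and $\nu_j=1$ on the right, plus the exponents of a monomial of $\mathcal N$.

By subtracting a multiple of the exponents of such a permutation, we can lower the uniform part of $\nu$ on either side to any positive value. The totals available on the left and right are:

| Integrand | Left | Right |
|---|---|---|
| double-box | $(0,1)$ | $(0,3)$ |
| pentabox | $(0,2)$ | $(1,4)$ |
| double-pentagon, constant term | $(0,2)$ | $(0,4)$ |
| double-pentagon, bilinear term | $(1,3)$ | $(1,5)$ |

In each case we can reach weights $w_i,w'_j$ with a common total $T$. If $A\cap B=\emptyset$, all monomials $\alpha_i\beta_j$ occur in $q_1$, and the coefficients $w_iw'_j/T$ verify the criterion. The same argument applies to the hexagons in (3.6) and (3.8), since each triple has a non-zero inner product.

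If $X$ is shared and no auxiliary point occurs, only $\alpha_X\beta_X$ is missing. Positive coefficients then exist provided that $w_X+w'_X<T$. This holds in every case, because $\mathcal N$ does not involve $\alpha_X$ or $\beta_X$.

Finally, replace each $a_i$ by $a_i+\epsilon\sum_ka_k$, and similarly each $b_j$. This preserves the spans and makes all inner products positive, so the integrations by parts of section 3.4 have no terms at infinity. Dominated convergence then removes $\epsilon$.

## Appendix B: Details of the Differential Equations

We prove the three parts of the Lemma in turn.

**Part (a).** First let the inner products be independent variables. Define $H_F=\sqrt{\delta_F}Z_F$ for every face of even size, with $H_\emptyset=1$. Let $g^{ij}$ be the inverse Hessian on $F$. Schläfli's formula, in its form for Gaussian orthant integrals [21], states that

$$
dH_F=\sum_{F'=F\setminus\{i,j\}}H_{F'}\,\theta_{FF'},\qquad
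\theta_{FF'}=d\arctan\Big(g^{ij}\sqrt{\delta_F/\delta_{F'}}\Big).\tag{B.1}
$$

Each $\theta_{FF'}$ is a $d\log$ form. The power of $t$ in (3.4) is even, so $y_Fy_{F'}\theta_{FF'}$ is rational in $t$.

For a special family of kinematics, add $\epsilon$ times a generic positive symmetric matrix to the inner products. Replace each $H_F$ by its finite part and each $\delta_F$ by its leading coefficient in $\epsilon$. By section 2.3, the recursion in (B.1) survives with $d\log$ coefficients. The degree bound (3.4) and the rationality of $y_Fy_{F'}\theta_{FF'}$ survive too. A convergent hexagon with $\delta_F\not\equiv0$ equals its finite part, which proves (a).

**Part (b).** We prove the statement for all even faces, with weight $|F|/2+1$, by induction on $|F|$. Faces with fewer than six vectors satisfy the hypothesis by (3.4).

Let $C_F$ be the smooth curve with function field $K(t,y_F)$. It has genus zero. Call an object *$F$-odd* if its product with $y_F$ is rational in $t$. If $y_F\in K(t)$, put $\varphi_p=t-p$. Otherwise let $\bar p$ be the image of $p$ under $y_F\mapsto-y_F$. Let $\varphi_p$ have divisor $p-\bar p$, scaled so that this involution inverts it.

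In either case the total differential $d\log\varphi_p$ is $F$-odd. Since the genus is zero, every $F$-odd differential on $C_F$ has the form

$$
\eta=\sum_p(\operatorname{Res}_p\eta)\,d_t\log\varphi_p+d_t\psi.\tag{B.2}
$$

Here $\psi$ is $F$-odd and the sum takes one point from each conjugate pair. We may take $\psi=0$ if all poles are simple.

Consider $J=\int_1^\infty H_F\,d_t\log\varphi_p$. By Stokes' theorem, $dJ$ is the sum of endpoint terms and the integrals along $t$ of

$$
H_{F'}\,\Theta,\qquad \Theta=\pm\,\theta_{FF'}\wedge d\log\varphi_p.
$$

The endpoint terms are pure functions of weight $|F|/2$ times $d\log$ forms. This also settles the case $F=\emptyset$.

The two-form $\Theta$ is $F'$-odd, because the two factors of $y_F$ combine. It therefore lives on $C_{F'}$. Near any point, choose a local parameter $s$ on a finite cover. Write the two factors as $m\,d\log s+\theta_0$ and $m'\,d\log s+\theta'_0$, where $m,m'$ are constants and $\theta_0,\theta_0'$ are regular $d\log$ forms. Then $\Theta$ has at most a simple pole along the curve. Its residue is $\pm(m\theta'_0-m'\theta_0)|_{s=0}$, a $d\log$ form in $u$.

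By (B.2), the integral of $H_{F'}\Theta$ is a sum of $d\log$ forms in $u$ times integrals $\int_1^\infty H_{F'}\,d_t\log\varphi_{p'}$. These are pure of weight $|F|/2$ by induction. Hence $J$ is pure of weight $|F|/2+1$.

For the exact part of (B.2), integration by parts gives

$$
\int_1^\infty H_F\,d_t\psi=\big[H_F\psi\big]_1^\infty-\sum_{F'}\int_1^\infty H_{F'}\,\psi\,\theta_{FF'}.\tag{B.3}
$$

The boundary term lies in $\mathcal P$ by section 2.3. Each $\psi\theta_{FF'}$ is $F'$-odd, so the other terms lie in $\mathcal P$ by induction. This proves (b).

**Part (c).** Now let $F$ be elliptic, and let $\partial$ be a kinematic derivative. By (B.1), $(\partial H_F)\eta$ is a sum of terms $H_{F'}$ times an $F'$-odd differential. Part (b) therefore gives

$$
\partial\int_1^\infty H_F\,\eta\equiv\int_1^\infty H_F\,\partial\eta\pmod{\mathcal P}.
$$

Iterating, $D\int H_F\eta\equiv\int H_F\,D\eta$. If $D\eta=d_t\psi$, we may take $\psi$ to be $F$-odd. Then (B.3) shows that the integral lies in $\mathcal P$. ∎

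## References

[1] J. L. Bourjaily and N. Kalyanapuram, *The Stratification of Rigidity*, arXiv:2207.00596.

[2] J. L. Bourjaily, *Prescriptive Master Integrals of Maximal Weight at Two Loops*, arXiv:2610.10672.

[3] J. L. Bourjaily, *Complete Prescriptivity: Matching Every Cut of sYM*, arXiv:2611.35087.

[4] S. Caron-Huot and K. J. Larsen, *Uniqueness of Two-Loop Master Contours*, arXiv:1205.0801.

[5] J. L. Bourjaily, A. J. McLeod, M. Spradlin, M. von Hippel and M. Wilhelm, *The Elliptic Double-Box Integral*, arXiv:1712.02785.

[6] J. L. Bourjaily, A. J. McLeod, M. von Hippel and M. Wilhelm, *A (Bounded) Bestiary of Feynman Integral Calabi-Yau Geometries*, arXiv:1810.07689.

[7] J. L. Bourjaily, E. Herrmann, C. Langer and J. Trnka, *Building Bases of Loop Integrands*, arXiv:2007.13905.

[8] G. 't Hooft and M. Veltman, *Scalar One-Loop Integrals*, Nucl. Phys. B153 (1979) 365.

[9] O. V. Tarasov, *Derivation of Functional Equations for Feynman Integrals from Algebraic Relations*, arXiv:1512.09024; *Functional Reduction of Feynman Integrals*, arXiv:1901.09442.

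[10] A. I. Davydychev and R. Delbourgo, *A Geometrical Angle on Feynman Integrals*, arXiv:hep-th/9709216.

[11] A. Hodges, *The Box Integrals in Momentum-Twistor Geometry*, arXiv:1004.3323.

[12] M. F. Paulos, M. Spradlin and A. Volovich, *Mellin Amplitudes for Dual Conformal Integrals*, arXiv:1203.6362; D. Nandan, M. F. Paulos, M. Spradlin and A. Volovich, *Star Integrals, Convolutions and Simplices*, arXiv:1301.2500.

[13] R. Morales, A. Spiering, M. Wilhelm, Q. Yang and C. Zhang, *Bootstrapping Elliptic Feynman Integrals Using Schubert Analysis*, arXiv:2212.09762.

[14] A. Spiering, M. Wilhelm and C. Zhang, *All Planar Two-Loop Amplitudes in Maximally Supersymmetric Yang-Mills Theory*, arXiv:2406.15549.

[15] D. Simmons-Duffin, *Projectors, Shadows, and Conformal Blocks*, arXiv:1204.3894.

[16] J. M. Henn, *Multiloop Integrals in Dimensional Regularization Made Simple*, arXiv:1304.1806.

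[17] J. Broedel, C. Duhr, F. Dulat, B. Penante and L. Tancredi, *Elliptic Feynman Integrals and Pure Functions*, arXiv:1809.10698.

[18] F. Brown and C. Duhr, *A Double Integral of dlog Forms Which Is Not Polylogarithmic*, arXiv:2006.09413.

[19] C. F. Doran, A. Harder, E. Pichon-Pharabod and P. Vanhove, *Motivic Geometry of Two-Loop Feynman Integrals*, arXiv:2302.14840.

[20] P. Bargieła et al., *The Spectrum of Feynman-Integral Geometries at Two Loops*, arXiv:2512.13794.

[21] R. L. Plackett, *A Reduction Formula for Normal Multivariate Integrals*, Biometrika 41 (1954) 351.
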